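\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\title[Permutation-like groups with a maximal cycle]{Permutation-like matrix groups with a maximal cycle need not be permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Mn{\mathcal{M}_n(\mathbb{C})}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\B{\mathcal{B}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\V{\mathcal{V}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\avg{\operatorname{avg}}
\def\tr{\operatorname{tr}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PGL{\mathrm{PGL}}
\def\PGaL{\mathrm{P\Gamma L}}
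\def\diag#1{\operatorname{diag}\left(#1\right)}

\begin{document}
\begin{abstract}
We consider matrix groups in which every element is similar to a permutation matrix and some element is similar to a cycle of full length. We disprove Cigler's conjecture that such a group is simultaneously similar to a permutation group. We also show that the conjecture is true when the cycle generates a normal subgroup, and when the dimension is prime.
\end{abstract}
\maketitle

\section{Introduction}
Let $\G$ be a \emph{permutation-like} group of $n\times n$ complex matrices, that is, a group each of whose members is individually similar to a permutation matrix. When is $\G$ \emph{permutational}, i.e., simultaneously similar to a group of permutation matrices? Cigler \cite{C1,C2} showed that some further hypothesis is needed. He conjectured that it suffices for $\G$ to contain a \emph{maximal cycle}, a matrix similar to the permutation matrix of an $n$-cycle.

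Apart from very small dimensions, the known cases of the conjecture all assume that the maximal cycle generates a normal subgroup. Under this assumption it was proved by Cigler for prime $n$, and by Deng and Fan for squares of primes \cite{DF1}, powers of odd primes \cite{DF2}, and powers of two \cite{DF3}. What happens without normality? We show in Theorem \ref{thm-main} that the conjecture is false. It fails whenever $n$ is a proper multiple of $8$, $10$, or $12$, and whenever $n$ is divisible by the fourth power of a prime. Our smallest counterexample is a group of order $512$ in dimension $16$.

The main construction comes from the work of Mastnak and Radjavi \cite{MR} on ring commutators with real spectra. They use groups of diagonal sign matrices whose averages along all nontrivial cyclic shifts are trivial. Such signs can be inserted into a non-diagonal monomial matrix with cyclic pattern without affecting its spectrum. We insert them into one summand of a permutation representation. Most elements keep their similarity class, and the others only exchange a few fixed points for short cycles, or vice versa. The new summands, however, no longer fit together into an action on a set.

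Each half of the hypothesis in Cigler's result turns out to be sufficient by itself. The conjecture holds for a normal cycle in every dimension (Theorem \ref{thm-normal}), and it holds for all groups in prime dimension (Theorem \ref{thm-prime}). Only the last of these results depends on the classification of finite simple groups.

\section{Preliminaries}
\subsection{Permutation-like groups}
We write $\ZZ_n=\ZZ/n\ZZ$ and $\zeta_n=\exp(2\pi\sqrt{-1}/n)$. The permutation matrix of $w\mapsto w+1$ on $\ZZ_n$ is denoted by $C_n$, and the characteristic polynomial of a matrix $A$ by $\chi_A$. We abbreviate
$$[a]=X^a-1.$$
A matrix $A$ of finite order is similar to a permutation matrix exactly when $\chi_A$ is a product of polynomials $[a]$. These polynomials are multiplicatively independent, so the cycle type of the permutation is determined by $A$.

A permutation-like group $\G\subseteq\Mn$ has exponent dividing $n!$ and is therefore finite by Burnside's theorem. The mean of its elements is an idempotent of positive trace, so $\G$ fixes a nonzero vector. If $\G$ contains a maximal cycle $C$, then this vector spans $\ker(C-I)$.

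Let $\sigma$ be a representation of degree $k$ of a finite group, and let $e$ be an element for which $\sigma(e)$ is a maximal cycle. Then $\sigma$ is multiplicity-free, and there is exactly one irreducible constituent on which $e$ has the eigenvalue $\zeta_k$. We call it the \emph{leading constituent} (with respect to $e$).

\begin{lemma}\label{lem-leading}
If $\sigma$ is equivalent to a permutation representation, then $\sigma$ and its leading constituent have the same kernel.
\end{lemma}
\begin{proof}
The element $e$ acts as a $k$-cycle, so its eigenvector for $\zeta_k$ has pairwise distinct coordinates. Only the identity permutation fixes such a vector.
\end{proof}

\begin{lemma}\label{lem-orbit}
Let $\rho$ be a permutation representation of degree $kt$ of a finite group $\Gamma$, and let $\rho(c)$ be a maximal cycle. Suppose that a subgroup $P$ contains $c^t$ and has a fixed space of dimension $t$. Then $\rho|_P$ contains a permutation representation $\sigma$ of degree $k$ for which $\sigma(c^t)$ is a maximal cycle.
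\end{lemma}
\begin{proof}
The group $P$ has $t$ orbits, and $c^t$ has $t$ orbits of length $k$. Hence their orbits coincide. Let $\sigma$ be the action on one of them.
\end{proof}

\subsection{Block monomial groups with cyclic pattern}
Let $S=C_m\otimes I_k$ and let $G=\diag{H_0,\ldots,H_{m-1}}S^j$, where the $H_i$ are invertible $k\times k$ matrices. Put $d=\gcd(j,m)$. Splitting $G$ along the cycles of its block pattern gives
\begin{equation}\label{eq-block}
\chi_G(X)=\prod_{i\in\ZZ_d}\chi_{K_i}(X^{m/d}),
\end{equation}
where $K_i$ is the product, in a suitable order, of the $H_{i'}$ with $i'\equiv i \pmod d$.

\begin{lemma}\label{lem-block}
Let $\HH\subseteq\M_k(\CC)$ be a finite group that contains a maximal cycle $C$ and fixes a nonzero vector. Let $\B\subseteq\HH^m$ be a group of block diagonal matrices that contains $\diag{C,I,\ldots,I}$, is normalized by $S$, and projects onto each factor $\HH$. Then $\G=\B\langle S\rangle$ contains a maximal cycle. If $\G$ is permutational, then so is $\HH$.
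\end{lemma}
\begin{proof}
By (\ref{eq-block}), $Z=\diag{C,I,\ldots,I}S$ is a maximal cycle. We have $Z^m=\diag{C,\ldots,C}\in\B$, and the fixed space of $\B$ is the sum of $m$ copies of $\ker(C-I)$. Assume that $\G$ is permutational, and let $\sigma$ be the representation of $\B$ given by Lemma \ref{lem-orbit}.

Denote the block projections by $\pi_i\colon\B\to\HH$. The leading constituent of $\sigma$ occurs in some $\pi_i$, so $\ker\pi_i\subseteq\ker\sigma$ by Lemma \ref{lem-leading}. Suppose that a constituent of $\sigma$ occurs in $\pi_j$, where $j\neq i$. It is trivial on the element of $\B$ with $C$ in position $j$ and $I$ elsewhere. Hence it acts on $\ker(C-I)$, so it is the trivial representation, which also occurs in $\pi_i$. Thus all constituents of $\sigma$ occur in $\pi_i$. Since $\sigma$ is multiplicity-free of degree $k$, it is equivalent to $\pi_i$, whose image is $\HH$.
\end{proof}

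\begin{cor}\label{cor-multiple}
If $\HH$ is a counterexample to Cigler's conjecture in dimension $k$, then $\HH^m\langle S\rangle$ is a counterexample in dimension $km$.
\end{cor}
\begin{proof}
Combine (\ref{eq-block}) with Lemma \ref{lem-block}.
\end{proof}

\subsection{Averaging along cyclic shifts}
Let $p$ be a prime. The entries of a vector $v\in\FF_p^t$ are indexed by $\ZZ_t$, and $|v|$ is the number of nonzero entries. The vector with all entries equal to $1$ is $\mathbf 1$. For $j\in\ZZ_t$ of additive order $\ell$ put
$$\avg_j(v)_i=v_i+v_{i+j}+\ldots+v_{i+(\ell-1)j},$$
and let
$$\J_t^+=\{v\in\FF_p^t:\avg_j(v)=0\mbox{ for all }j\neq0\}.$$
For $p=2$ and odd $t$ this is, in additive notation, the group $\J_t^+$ of \cite[Section 2.4]{MR}. The next lemma plays the part that Lemma 4.4 plays in that paper.

\begin{lemma}\label{lem-avg}
Let $j$ be an integer not divisible by $t$. The cycle type of the permutation $w\mapsto w+j+tv_w$ of $\ZZ_{pt}$ depends only on the class of $v\in\FF_p^t$ modulo $\J_t^+$.
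\end{lemma}
\begin{proof}
Let $\ell$ be the order of $j$ in $\ZZ_t$. All cycle lengths are multiples of $\ell$, so they are determined by the $\ell$-th power of the permutation. This power is $w\mapsto w+\ell j+t\avg_j(v)_w$.
\end{proof}

\subsection{Twisting a permutation representation}\label{sec-twist}
Let $n=kt$, where $k$ is a proper multiple of the prime $p$. Let $c$ be the permutation $w\mapsto w+1$ of $\ZZ_n$. For $i\in\ZZ_t$ let $\Omega_i\subseteq\ZZ_n$ be the residue class of $i$ modulo $t$.

Consider a group $P$ of permutations of $\ZZ_n$ that contains $c^t$ and is normalized by $c$. Assume that for every $g\in P$ there is a vector $x(g)\in\FF_p^t$ such that
\begin{equation}\label{eq-x}
g(w)\equiv w+t\,x_w(g)\pmod{pt}\qquad\mbox{for all }w\in\ZZ_n.
\end{equation}
Then $x$ is a homomorphism, $x(c^t)=\mathbf 1$, and $x_i(c^{-1}gc)=x_{i+1}(g)$. A \emph{twist} of $P$ is a homomorphism $z\colon P\to\FF_p^t$ such that
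$$z(c^t)=\mathbf 1,\qquad z_i(c^{-1}gc)=z_{i+1}(g),\qquad z(g)-x(g)\in\J_t^+$$
for all $g\in P$ and $i\in\ZZ_t$. By the first two conditions, the rule
$$c^jg\colon\ w\mapsto w+j+t\,z_w(g)$$
defines an action of $\Gamma=\langle c\rangle P$ on $\ZZ_{pt}$. Let $R_z$ be the corresponding permutation representation.

The natural permutation representation of $\Gamma$ on $\CC^n$ decomposes as $\Pi=R_x\oplus\Theta$. Here $R_x$ acts on the vectors that are constant on each residue class modulo $pt$, and $\Theta$ acts on the vectors that sum to zero on each such class. We define the \emph{twisted representation} by
$$\rho=R_z\oplus\Theta.$$
For $g\in P$ let $a_1(g)$ and $a_p(g)$ be the numbers of fixed points and of $p$-cycles of $g$ on $\ZZ_n$, and let $\nu(g)=|x(g)|-|z(g)|$.

\begin{prop}\label{prop-like}
The matrix $\rho(c)$ is a maximal cycle. If
\begin{equation}\label{eq-count}
-a_1(g)/p\le\nu(g)\le a_p(g)\qquad\mbox{for all }g\in P,
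\end{equation}
then $\rho(\Gamma)$ is permutation-like.
\end{prop}
\begin{proof}
We have $R_z(c)=R_x(c)$, which gives the first claim. If $g\in\Gamma\setminus P$, then $\rho(g)$ is similar to $\Pi(g)$ by Lemma \ref{lem-avg}. If $g\in P$, then $R_z(g)$ has $|z(g)|$ cycles of length $p$ and fixes all other points, and similarly for $R_x(g)$. Therefore
$$\chi_{\rho(g)}=\chi_{\Pi(g)}\,[1]^{p\nu(g)}\,[p]^{-\nu(g)}.$$
By (\ref{eq-count}), the total exponents of $[1]$ and $[p]$ on the right are nonnegative.
\end{proof}

\begin{prop}\label{prop-obstruction}
If $\rho(\Gamma)$ is permutational, then there is an index $j\in\ZZ_t$ with the following properties.
\begin{enumerate}
\item If $g\in P$ acts trivially on $\Omega_0$, then $z_j(g)=0$.
\item If $k$ is a power of $p$ and $g\in P$ acts on $\Omega_0$ with order $k$, then $z_j(g)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
The restriction $\rho|_P$ is the direct sum of the linear characters $\zeta_p^{az_i}$, where $a\in\FF_p$ and $i\in\ZZ_t$, and of the parts $\Theta_i$ of $\Theta$ supported on the sets $\Omega_i$. The eigenvalues of $\Theta_i(c^t)$ are the $k$-th roots of unity that are not $p$-th roots of unity. In particular, the fixed space of $P$ has dimension $t$. Let $\sigma$ be as in Lemma \ref{lem-orbit}.

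Since $k>p$, the leading constituent of $\sigma$ with respect to $c^t$ occurs in some $\Theta_i$. It is then also the leading constituent of the action of $P$ on $\Omega_i$. By Lemma \ref{lem-leading}, this action has the same kernel as $\sigma$. After conjugating by a power of $c$ we may take $i=0$.

The constituent of $\sigma$ on which $c^t$ has the eigenvalue $\zeta_p$ must be $\zeta_p^{z_j}$ for some $j$. This gives (1). In the situation of (2), $\sigma(g)$ is a permutation of $k$ points of prime power order $k$, hence a $k$-cycle. Its eigenvalue $1$ is simple and belongs to the trivial constituent, so $\zeta_p^{z_j(g)}\neq1$.
\end{proof}

\section{Permutation-like groups with a maximal cycle that are not permutational}

We can now give a negative answer to Cigler's conjecture.

\begin{thm}\label{thm-main}
Suppose that one of the following holds.
\begin{enumerate}
\item $n=8m$, $n=10m$, or $n=12m$ for an integer $m\ge2$.
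\item $n$ is divisible by $p^4$ for a prime $p$.
\end{enumerate}
Then there is a solvable permutation-like group $\G\subseteq\Mn$ that contains a maximal cycle and is not permutational. If $n$ is a power of a prime $p$, then $\G$ can be chosen to be a $p$-group.
\end{thm}

All subgroups of a finite $p$-group are subnormal. This shows how little the hypothesis of Deng and Fan can be weakened.

\begin{cor}
For every prime $p$ and every $a\ge4$, Cigler's conjecture fails in dimension $p^a$ even if the maximal cycle is required to generate a subnormal subgroup.
\end{cor}
\qed

The theorem rests on three constructions. The first two are twists in the sense of Section \ref{sec-twist}. In both, we identify $\Omega_i$ with $\ZZ_k$ by writing its elements as $i+ta$, where $0\le i<t$ and $a\in\ZZ_k$. We drop the argument $g$ when no confusion can arise.

\begin{lemma}\label{lem-dihedral}
Let $t\in\{5,6\}$ and let $k\ge4$ be even. There is a solvable counterexample in dimension $kt$.
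\end{lemma}
\begin{proof}
Take $p=2$. Let $D$ be the solvable group of all permutations of $\ZZ_{kt}$ that act on each $\Omega_i$ by a map of the form
$$a\mapsto(-1)^{y_i}a+b_i,\qquad y_i\in\FF_2,\quad b_i\in\ZZ_k.$$
Then (\ref{eq-x}) holds with $x_i=b_i\bmod 2$. These maps are exactly the permutations of $\Omega_i$ that centralize or invert $c^t|_{\Omega_i}$. Hence $c$ normalizes $D$, and $y\colon D\to\FF_2^t$ is a homomorphism with $y(c^t)=0$ and $y_i(c^{-1}gc)=y_{i+1}(g)$. Every pair $(x,y)$ comes from an element of $D$. If $x_0=y_0=0$, then this element can be chosen to act trivially on $\Omega_0$.

If $y_i=1$, then $g$ has at least one $2$-cycle on $\Omega_i$. If in addition $x_i=0$, then it has two fixed points there. Let $\mu$ be the number of indices with $x_i=0$ and $y_i=1$. It follows that (\ref{eq-count}) is implied by
\begin{equation}\label{eq-dihedral}
-\mu\le\nu\le|y|.
\end{equation}

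First let $t=5$. Let $P\subseteq D$ be defined by the equations $y_i=x_{i-1}+x_{i+1}$, $i\in\ZZ_5$, and put
$$z_i=x_{i-2}+x_i+x_{i+2}.$$
The group $P$ contains $c^5$ and is normalized by $c$. The entries of $z-x$ sum to zero, so $z-x\in\J_5^+$ and $z$ is a twist. Up to a cyclic shift there are eight vectors $x=x_0x_1x_2x_3x_4$, and (\ref{eq-dihedral}) holds for each of them:
$$
\begin{array}{ccc|rrr}
x&y&z&-\mu&\nu&|y|\\ \hline
00000&00000&00000&0&0&0\\
10000&01001&10110&-2&-2&2\\
01001&00110&00110&-2&0&2\\
00110&01111&01111&-2&-2&4\\
11001&01111&10000&-2&2&4\\
10110&00110&11001&0&0&2\\
01111&01001&01001&0&2&2\\
11111&00000&11111&0&0&0
\end{array}
$$
By Proposition \ref{prop-like}, $\rho(\Gamma)$ is permutation-like. Both $x=00110$ and $x=00100$ satisfy $x_0=y_0=0$. The first has $z_j=1$ for all $j\neq0$, and the second has $z_0=1$. Thus no $j$ satisfies Proposition \ref{prop-obstruction}(1), and $\rho(\Gamma)$ is not permutational.

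Now let $t=6$. Let $P\subseteq D$ be defined by $\sum_i x_i=0$ and $y_i=x_i+x_{i+3}$, $i\in\ZZ_6$, and put
$$z_i=x_i+y_{i+1}.$$
Again $P$ contains $c^6$ and is normalized by $c$. The vector $y$ has period three and $y_0+y_1+y_2=0$. Hence $y$ and its shifts lie in $\J_6^+$, and $z$ is a twist. If $y=0$, then $\nu=0$. Otherwise $y=011011$ up to a shift. In that case each of $x$ and $z$ has exactly one nonzero entry in the positions $\{1,4\}$ and exactly one in the positions $\{2,5\}$. So $\mu=2$, $|y|=4$, and $-2\le\nu\le2$, which gives (\ref{eq-dihedral}).

Finally, the vectors $x=010010$, $001001$, and $011000$ all satisfy $x_0=y_0=0$. They have $z_j=1$ for $j\in\{1,4\}$, $j\in\{2,5\}$, and $j\in\{0,3\}$, respectively. We conclude as before.
\end{proof}

\begin{example}
For $t=5$ and $k=4$, the identification $\ZZ_{20}=\ZZ_5\times\ZZ_4$ turns $\rho(\Gamma)$ into a signed permutation group of order $5\cdot2^{10}$. It consists of the matrices $\diag{A_0,\ldots,A_4}(C_5\otimes I_4)^j$ with
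$$
A_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{x_{i-2}+x_i+x_{i+2}}\oplus\ \pm
\begin{pmatrix}0&-1\\1&0\end{pmatrix}^{x_i}
\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{x_{i-1}+x_{i+1}},
$$
where $x_0,\ldots,x_4\in\{0,1\}$ and the five signs are arbitrary.
\end{example}

\begin{lemma}\label{lem-odd}
For every odd prime $p$ there is a counterexample in dimension $p^4$ that is a $p$-group.
\end{lemma}
\begin{proof}
Take $k=t=p^2$. Let $D$ be the $p$-group of all permutations $g$ of $\ZZ_{p^4}$ that act on each $\Omega_i$ by
$$a\mapsto(1+p\delta)a+b_i,\qquad b_i\in\ZZ_{p^2},$$
where $\delta=\delta(g)\in\FF_p$ does not depend on $i$. Equivalently, $g$ preserves each $\Omega_i$ and $gc^tg^{-1}=c^{t(1+p\delta)}$. Thus $c$ normalizes $D$, and $\delta$ is a homomorphism that is invariant under conjugation by $c$. Condition (\ref{eq-x}) holds with $x_i=b_i\bmod p$.

Let $P$ consist of the $g\in D$ for which there is an $\varepsilon\in\FF_p$ with
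\begin{equation}\label{eq-difference}
x_{i+p}-x_i=\delta i+\varepsilon\qquad\mbox{for all }i\in\ZZ_{p^2}.
\end{equation}
This subgroup contains $c^t$ and is normalized by $c$. Every nonzero element of $\ZZ_{p^2}$ has order divisible by $p$, so $\mathbf 1\in\J_t^+$. Therefore $z=x+\delta\mathbf 1$ is a twist.

We verify (\ref{eq-count}). If $\delta=0$, then $\nu=0$. Let $\delta\neq0$, and for $s\in\FF_p$ let $N_s$ be the number of entries of $x$ equal to $s$. Then $\nu=N_{-\delta}-N_0$. By (\ref{eq-difference}), $x$ is constant on one residue class modulo $p$, and it takes every value exactly once on each of the other classes. Hence
$$N_s\in\{p-1,\,2p-1\}\qquad\mbox{for all }s\in\FF_p.$$
If $x_i=0$, then $g$ has a fixed point on $\Omega_i$, so its action there is conjugate to multiplication by $1+p\delta$. This map has $p$ fixed points and $p-1$ cycles of length $p$. Consequently $a_1/p\ge N_0\ge-\nu$, and
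$$a_p-\nu\ \ge\ pN_0-N_{-\delta}\ \ge\ p(p-1)-(2p-1)\ >\ 0.$$
Thus the $p$-group $\rho(\Gamma)$ is permutation-like.

Suppose that it is permutational, and take $j$ from Proposition \ref{prop-obstruction}. Since $p$ is odd, $g^p$ acts on $\Omega_0$ as $a\mapsto a+pb_0$. So $x_0(g)\neq0$ implies that $g$ has order $p^2$ on $\Omega_0$, and hence that $z_j(g)\neq0$. Apply this to $gc^{-ts}$ with $s=z_j(g)$ to see that $z_j=x_0$ on all of $P$.

If $p\nmid j$, this equality fails when $\delta=0$ and $x$ is the indicator function of the multiples of $p$. If $p\mid j$, it fails when $\delta=1$ and $x_{i+ph}=ih$ for $0\le i,h<p$. Both choices satisfy (\ref{eq-difference}), so we have a contradiction.
\end{proof}

In the third construction the signs are inserted into a single block. The $2$-cycles that this block loses are supplied by another block.

\begin{lemma}\label{lem-eight}
For every $m\ge2$ there is a solvable counterexample in dimension $8m$. It is a $2$-group if $m$ is a power of two.
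\end{lemma}
\begin{proof}
Let $L$ be the group of order $32$ of all permutations $w\mapsto uw+b$ of $\ZZ_8$. Writing the multiplier as $u=(-1)^r5^\delta$ defines homomorphisms $r,\delta\colon L\to\FF_2$. Decompose the permutation representation of $L$ as $\Pi=\Pi'\oplus\theta$, where $\theta$ acts on the span of the eigenvectors of $C_8$ for $\pm\sqrt{-1}$. Put
$$\rho=\Pi'\oplus(-1)^\delta\theta,\qquad \HH=\rho(L).$$
The group $\HH$ contains $C_8$ and fixes the constant vectors.

If $r(g)=1$, then $\theta(g)$ interchanges the two eigenlines. If $r(g)=0$, then $\theta(g)$ has the eigenvalues $(\pm\sqrt{-1})^b$. A $2\times2$ matrix of finite order and trace zero is similar to its negative. Hence $\rho(g)$ is similar to $\Pi(g)$ unless $u=5$ and $b$ is even. For $u=5$ and even $b$ we have
$$
\begin{array}{c|ccc}
b&\theta(g)&\chi_{\Pi(g)}&\chi_{\rho(g)}\\ \hline
0,4&I&[1]^4[2]^2&[2]^4\\
2,6&-I&[4]^2&[1]^4[2]^{-2}[4]^2
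\end{array}
$$
The last row shows that $\HH$ is not permutational. Note also that if $u=-1$, then $\chi_{\rho(g)}$ is $[1]^2[2]^3$ or $[2]^4$.

Let $\B$ be the group of all matrices $\diag{\rho(g_0),\ldots,\rho(g_{m-1})}$ such that
$$\delta(g_i)=r(g_{i+1})\qquad\mbox{for all }i\in\ZZ_m.$$
Since $m\ge2$, it projects onto each factor $\HH$. By Lemma \ref{lem-block}, $\G=\B\langle S\rangle$ contains a maximal cycle and is not permutational.

Let $G\in\G$. By (\ref{eq-block}) we have $\chi_G(X)=F(X^{m/d})$, where $F=\prod_{i\in\ZZ_d}\chi_{\rho(h_i)}$ and $h_i$ is a product of the $g_{i'}$ with $i'\equiv i\pmod d$. Summing the defining equations over a residue class gives $\delta(h_i)=r(h_{i+1})$. Thus $h_i$ has multiplier $5$ when $(r(h_i),r(h_{i+1}))=(0,1)$, and multiplier $-1$ when this pair is $(1,0)$. In a cyclic binary sequence these two pairs occur equally often. So each factor $[2]^{-2}$ in $F$ is matched by its own factor $[2]^3$. It follows that $F$, and hence $\chi_G$, is a product of polynomials $[a]$.
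\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Case (1) is covered by Lemmas \ref{lem-dihedral} and \ref{lem-eight}. Lemmas \ref{lem-odd} and \ref{lem-eight} provide a $p$-group in dimension $p^4$ for every prime $p$. Case (2) and the last assertion now follow from Corollary \ref{cor-multiple}.
\end{proof}

We have not determined the exact set of dimensions in which the conjecture fails. Each dimension in Theorem \ref{thm-main} is at least $16$ and has at least three prime factors, counted with multiplicity.

\begin{question}
Is $16$ the least dimension of a counterexample? Is there a counterexample whose dimension is a product of two primes?
\end{question}

\section{Structure of permutation-like groups in which a maximal cycle generates a normal subgroup}

The following theorem removes the restrictions on $n$ in \cite{C2,DF1,DF2,DF3}.

\begin{thm}\label{thm-normal}
Let $\G\subseteq\Mn$ be a group in which a maximal cycle $C$ generates a normal subgroup. Then $\G$ is permutation-like if and only if it is simultaneously similar to a group of affine permutations $w\mapsto uw+b$ of $\ZZ_n$.
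\end{thm}
\begin{proof}
Only one implication needs proof. Assume that $\G$ is permutation-like. Choose a basis $(f_j)_{j\in\ZZ_n}$ with $Cf_j=\zeta_n^jf_j$. For $G\in\G$ define $u(G)\in\ZZ_n^\times$ by $GCG^{-1}=C^{u(G)}$, and put $d(G)=\gcd(u(G)-1,n)$.

\smallskip
\noindent STEP ONE: \textsl{Let $G\in\G$ and $d=d(G)$. There is a $b(G)\in\ZZ_d$ such that $\tr(GC^{-s})$ equals $d$ if $s\equiv b(G)\pmod d$, and $0$ otherwise. Moreover, $Gf_j=\zeta_n^{jb(G)}f_j$ for all multiples $j$ of $n/d$.}

The matrix $G$ permutes the lines $\CC f_j$, and it preserves exactly the $d$ lines for which $n/d$ divides $j$. On these it acts by scalars $\lambda_j$ of modulus one, with $\lambda_0=1$. Hence
$$F(s)=\tr(GC^{-s})=\sum_j\lambda_j\zeta_n^{-js}$$
is a nonnegative function on $\ZZ_d$ with $\sum_sF(s)=d$ and, by Parseval's identity, $\sum_sF(s)^2=d^2$. Such a function is supported at a single point $b(G)$. Fourier inversion gives $\lambda_j=\zeta_n^{jb(G)}$.

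\smallskip
Call $G$ \emph{positive} if $\tr G>0$, or equivalently if $b(G)=0$. Since $b(C^sG)=s+b(G)$, every coset of $\langle C\rangle$ contains a positive element. Conjugates of a positive element are positive. So are its powers, because it is similar to a permutation with a fixed point.

For $e\mid n$ let $\G_e$ be the normal subgroup on which $u\equiv1\pmod e$. For $G\in\G_e$ put $b_e(G)=b(G)\bmod e$. The action on $f_{n/e}$ shows that $b_e\colon\G_e\to\ZZ_e$ is a homomorphism, with $b_e(C)=1$. Invariance of the trace gives $b(HGH^{-1})=u(H)b(G)$ for $G,H\in\G$, so $\ker b_e$ is normal in $\G$.

\smallskip
\noindent STEP TWO: \textsl{Let $e$ be a prime power dividing $n$, and let $\K=\ker b_e$. There is a subgroup $\Q$ with $\G=\langle C\rangle\Q$ and $\Q\cap\G_e=\K$ such that}
\begin{equation}\label{eq-complement}
b(Q)\equiv0\pmod{\gcd(u(Q)-1,e)}\qquad\mbox{for all }Q\in\Q.
\end{equation}

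Note that $\G_e=\langle C\rangle\K$ and $C^e\in\K$. If $A$ is positive, then (\ref{eq-complement}) holds on $\K\langle A\rangle$. Indeed, for $K\in\K$ and $e'=\gcd(u(A^i)-1,e)$, both $K$ and $A^i$ lie in $\ker b_{e'}$. In particular $\K\langle A\rangle\cap\G_e=\K$. Let $U\subseteq\ZZ_e^\times$ be the image of $u$ modulo $e$. If $U$ is cyclic, choose a positive $A$ that maps to a generator and take $\Q=\K\langle A\rangle$.

Otherwise $e$ is a power of two and, as in \cite{DF3}, we write $U=\langle-1\rangle\times\langle v\rangle$ with $v\equiv1\pmod4$ and $v\not\equiv1\pmod e$. Put $e'=\gcd(v-1,e)$, so that $\gcd(v^2-1,e)=2e'$. Choose positive elements $A$ and $W$ that map to $v$ and $-1$. Then $W^2\in\K$, and modulo $\K$ we have $WAW^{-1}=C^sA$ for some $s$. Applying $b_{e'}$ shows that $e'\mid s$, so $s\equiv(v-1)m\pmod e$ for some $m$. Modulo $\K$, the element $W_1=C^mW$ satisfies
$$W_1^2=I,\qquad W_1AW_1^{-1}=C^{s+(1-v)m}A=A.$$
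Let $\Q=\K\langle A,W_1\rangle$. Then $\Q/\K$ maps isomorphically onto $U$, so $\G=\langle C\rangle\Q$ and $\Q\cap\G_e=\K$.

For elements of $\Q$ outside $\K\langle A\rangle$ the modulus in (\ref{eq-complement}) is $2$. As $\G_2=\G$, it remains to show that $b_2(W_1)=0$. Choose a positive element $Y=C^hW_1A$. Modulo $\K$ we have $Y^2=C^{h(1-v)}A^2$. Both $Y^2$ and $A^2$ are positive, so applying $b_{2e'}$ gives $h(1-v)\equiv0\pmod{2e'}$. Thus $h$ is even, and $b_2(W_1)=b_2(Y)=0$.

\smallskip
\noindent CONCLUSION: \textsl{$\G$ has the character of an affine action on $\ZZ_n$.}

With $e$ and $\Q$ as in Step Two, define $\beta\colon\G\to\ZZ_e$ by $\beta(C^sQ)=s$ for $Q\in\Q$. This is well defined, because $\langle C\rangle\cap\Q=\langle C^e\rangle$. It satisfies
$$\beta(GH)=\beta(G)+u(G)\beta(H),$$
and (\ref{eq-complement}) says that $\beta(G)\equiv b(G)$ modulo $\gcd(u(G)-1,e)$. Let $e$ run through the maximal prime powers dividing $n$. The Chinese Remainder Theorem then gives a map $\beta\colon\G\to\ZZ_n$ that obeys the same product rule and has $\beta(G)\equiv b(G)\pmod{d(G)}$.

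Hence $\G$ acts on $\ZZ_n$ by $w\mapsto u(G)w+\beta(G)$. The number of fixed points of $G$ is $d(G)$ if $d(G)\mid\beta(G)$, and $0$ otherwise. By Step One this number is $\tr G$. Representations of a finite group with equal characters are equivalent, which finishes the proof.
\end{proof}

\section{Permutation-like groups of prime dimension with a maximal cycle are permutational}

We use the following special case of a theorem of Blau and Zhang \cite{BZ}, in the form given by Guralnick, Herzig, and Tiep.

\begin{thm}[cf. {\cite[Theorem 2.1]{GHT}}]\label{thm-BZ}
Let $p\ge5$ be a prime, and let $N$ be a nonabelian finite simple group with Sylow $p$-subgroups of order $p$. Suppose that $N$ has a nontrivial absolutely irreducible representation of degree less than $p$ in characteristic $p$. Then $N$ is one of the following:
\begin{enumerate}
\item $A_p$ or $\PSL_2(p)$;
\item $\PSL_d(q)$ with $p=(q^d-1)/(q-1)$;
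\item $\PSU_d(q)$ with $d\ge3$ odd and $p=(q^d+1)/(q+1)$;
\item $M_{11}$ or $J_1$ with $p=11$, or $M_{23}$ with $p=23$.
\end{enumerate}
\end{thm}
\qed

We also need some known facts about the nontrivial irreducible complex characters of these groups; see \cite{A}, \cite{D}, \cite{TZ1}, and \cite{TZ2}.
\begin{itemize}
\item[(a)] There is exactly one such character of degree less than $p$ for $A_p$ with $p\ge7$, for $M_{23}$, for the groups in (2) with $d\ge3$ other than $\PSL_3(2)$, and for the groups in (3). Its degree is $p-1$. In (3) it is a Weil character, with value $-(q^{d-1}+q)/(q+1)$ at a transvection.
\item[(b)] The least degree for $J_1$ is $56$. For $M_{11}$ it is $10$, and only one character of degree $10$ is rational-valued. For $\PSL_2(q)$ with $q$ even, the degrees are $q-1$, $q$, and $q+1$, and $q$ occurs once.
\item[(c)] For $\PSL_2(p)$, the only degrees that divide $p-1$ are $p-1$ and, if $p\equiv3\pmod4$, also $(p-1)/2$, which occurs twice. Let $\psi$ be irreducible of degree $p-1$, or the sum of the two characters of degree $(p-1)/2$. On the nonidentity elements of a cyclic subgroup $T$ of order $(p+1)/2$ we have $\psi=-\vartheta-\vartheta^{-1}$ for a linear character $\vartheta$ of $T$. If $p=11$ and $\vartheta$ is faithful, then the extensions of $\psi$ to $\PGL_2(11)$ take the values $\pm\sqrt3$.
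\end{itemize}

\begin{thm}\label{thm-prime}
If $p$ is prime, then every permutation-like group $\G\subseteq\M_p(\CC)$ that contains a maximal cycle $C$ is permutational.
\end{thm}
\begin{proof}
By Theorem \ref{thm-normal} we may assume that $\langle C\rangle$ is not normal. Let $\V$ be the invariant complement of the fixed line of $\G$. The action on $\V$ is faithful, and its traces are integers that are at least $-1$.

\smallskip
\noindent STEP ONE: \textsl{$\N\subseteq\G\subseteq\operatorname{Aut}(\N)$ for a group $\N$ listed in Theorem \ref{thm-BZ}.}

The centralizer of $C$ in $\G$ is $\langle C\rangle$. This is \cite[Proposition 4.2]{C2}, and it also follows by applying Theorem \ref{thm-normal} to the centralizer. Hence $\langle C\rangle$ is a Sylow $p$-subgroup. Let $\N$ be a minimal normal subgroup of $\G$. If $p\nmid|\N|$, then $\N\langle C\rangle$ is a Frobenius group with kernel $\N$. Its irreducible representations that are nontrivial on $\N$ have degrees divisible by $p$, which contradicts $\dim\V=p-1$.

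So $p$ divides $|\N|$ exactly once. Therefore $\N$ is simple, contains $C$, and is nonabelian. Its centralizer lies in $\langle C\rangle\subseteq\N$ and is thus trivial. A nonabelian simple group has no faithful complex representation of degree at most two, so $p\ge5$. The reduction of $\N|_\V$ modulo $p$ has a nontrivial composition factor, since otherwise all elements of $\N$ of order prime to $p$ would act trivially on $\V$. Theorem \ref{thm-BZ} therefore applies.

\smallskip
\noindent STEP TWO: \textsl{$\N$ is $A_p$, $\PSL_d(q)$, $\PSL_2(11)$, $M_{11}$, or $M_{23}$, and its character on $\CC^p$ is that of its usual doubly transitive action on $p$ points.}

Let $\psi$ be the character of $\N$ on $\V$. It is rational-valued, and the eigenvalues of $C$ on $\V$ are simple and form one Galois orbit. Hence the irreducible constituents of $\psi$ are distinct, nontrivial, and Galois conjugate. Their common degree divides $p-1$.

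By (b), $\N\neq J_1$. By (a) and the inequality $\psi\ge-1$, the group $\N$ is not in family (3). If $\N=\PSL_2(p)$, then $\psi\ge-1$ forces the character $\vartheta$ in (c) to be faithful. Since $\psi$ is integer-valued, $|T|\in\{3,4,6\}$. So $\N$ is $A_5$, $\PSL_3(2)$, or $\PSL_2(11)$, and in each case this leaves a single possibility for $\psi$. For the remaining groups (a) and (b) also leave a single possibility. In every case the usual action on $p$ points provides a character with all the properties we have used, so its character is $1+\psi$. In particular, $\psi$ is irreducible.

\smallskip
\noindent STEP THREE: \textsl{This action extends to $\G$, and every coset of $\N$ in $\G$ contains an element with at least three fixed points.}

The groups $M_{11}$ and $M_{23}$ have no outer automorphisms, and $\G=\PGL_2(11)$ is excluded by (c). For $\N=A_p$ we have $\G\subseteq S_p$, and a transposition has $p-2\ge3$ fixed points.

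Let $\N=\PSL_d(q)$. Since $p=(q^d-1)/(q-1)$ is prime, $d$ is prime and does not divide $q-1$. Thus $\N=\PGL_d(q)$. Every coset of $\N$ in $\PGaL_d(q)$ then contains a field automorphism, which fixes all the points defined over the prime field. There are at least three such points. So it suffices to show that $\G\subseteq\PGaL_d(q)$, and this is automatic for $d=2$.

Let $d$ be odd. Then $q$ is not a square, since $q=q_0^2$ would give
$$p=\frac{q_0^d-1}{q_0-1}\cdot\frac{q_0^d+1}{q_0+1}.$$
Hence $\PGaL_d(q)/\N$ has odd order, and the class of the inverse-transpose map is the only involution in $\operatorname{Out}(\N)$. If $\G\not\subseteq\PGaL_d(q)$, then $\G$ contains an involution $J$ that induces this map.

Identify $\V$ with the space of functions of sum zero on the projective points. Let $A$ be the incidence matrix of the relation $v^{\mathrm T}w=0$. Conjugation by $A|_\V$ also induces the inverse-transpose map on $\N$, and $A^2|_\V=q^{d-2}I$. By Schur's Lemma,
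$$J|_\V=\pm q^{1-d/2}A|_\V.$$
The scalar is irrational, while $\tr(JH|_\V)$ and $\tr(AH|_\V)$ are rational for all $H\in\N$. So all these traces vanish. This is impossible, because the irreducible group $\N|_\V$ spans the algebra of all operators on $\V$.

\smallskip
\noindent CONCLUSION: \textsl{The trace on $\G$ is the character $\pi$ of the action in Step Three.}

Both $\pi-1$ and the character of $\G$ on $\V$ extend the irreducible character $\psi$. Hence there is a linear character $\eta$ of $\G/\N$ with
$$\tr G=1+\eta(G)(\pi(G)-1)\qquad\mbox{for all }G\in\G.$$
In each coset of $\N$ choose $G$ with $\pi(G)\ge3$. Since $\tr G$ is real and nonnegative, we must have $\eta(G)=1$. Thus $\eta$ is trivial and $\G$ is permutational.
\end{proof}

\end{document}
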